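\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{intheorem}{Informal Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Price of Anarchy of the Expected Maximum Cost\\ in Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The worst-case total cost of equilibria in congestion games is well understood, and it is the same for all the standard equilibrium notions. Much less is known about the cost of the worst-off player. Christodoulou and Koutsoupias determined its price of anarchy for pure equilibria of affine games in 2005, but the expected maximum cost of randomized equilibria has remained open.

We determine the order of this price of anarchy for mixed, correlated and coarse correlated equilibria of unweighted congestion games with polynomial costs of any fixed degree, both in general and in symmetric games. With $n$ players and affine costs, the three answers are $\Theta(\sqrt n)$, $\Theta(n^{2/3})$ and $\Theta(n)$. In symmetric games they are $\Theta(\log n/\log\log n)$, $\Theta(n^{4/7})$ and $\Theta(n)$. The upper bounds for correlated equilibria are dual solutions of a configuration linear program whose multipliers depend on the recommended strategy. The matching lower bounds rest on a transformation of approximate correlated equilibria into exact ones.
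\end{abstract}

\section{Introduction}

The price of anarchy (PoA) compares the social cost of the worst equilibrium of a game with the optimal social cost. Koutsoupias and Papadimitriou \cite{KP99} introduced it for load balancing, with the \emph{expected maximum cost} of a player as the objective. For general congestion games \cite{Ros73}, the theory has concentrated on the \emph{total} cost. The PoA for this objective is known exactly for polynomial cost functions \cite{AAE05,CK05a,ADGMS11}, and its worst-case value is the same for pure, mixed, correlated and coarse correlated equilibria \cite{Rou15}.

A small total cost gives little protection to an individual player. Christodoulou and Koutsoupias \cite{CK05a} showed that, for pure equilibria of affine congestion games with $n$ players, the PoA of the maximum cost is $\Theta(\sqrt n)$ in general and $5/2$ in symmetric games. This objective has two extensions to randomized play. Bil\`o \cite{Bil14} analyzed the maximum of the expected costs. He left the more traditional one, the expectation of the maximum, as an open problem, observing that the primal-dual method does not seem to apply to it naturally. In this paper we settle the problem, up to constant factors, for unweighted games with polynomial costs.

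\subsection{A duality approach to the maximum cost}
We use a linear program with one variable for each outcome of the game. The expected maximum cost is linear in these variables, and so are the constraints that define correlated equilibria. A dual solution gives a multiplier to each incentive constraint and must satisfy one inequality per outcome.

Smoothness arguments correspond to multipliers that ignore the strategy recommended to a player. Such multipliers also apply to coarse correlated equilibria, so they cannot prove a bound below $\Omega(n)$ (Theorem~\ref{thm:cce}). Our multipliers depend on two features of the recommended strategy.

The first feature is what the strategy costs when nobody else is present. If this is small, the strategy can become expensive only when the total cost is large. If it is large, the player accepts the recommendation only when her alternatives are expensive too. The problem thus reduces to a tail bound on the cost of deviating. The second feature is how heavily the strategy uses the resources of an optimal solution. In symmetric games it gives a stronger tail bound, and hence a smaller PoA.

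\subsection{Overview of Results}
Fix a degree $d\ge1$. Table~\ref{tab} summarizes the results. The pure row is included for comparison.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c}
Equilibrium & General games & Symmetric games\\ \hline
pure Nash & $\Theta(n^{d/(d+1)})$ & $\Theta(1)$\\
mixed Nash & $\Theta(n^{d/(d+1)})$ & $\Theta\big((\log n/\log\log n)^d\big)$\\
correlated & $\Theta(n^{2d/(2d+1)})$ & $\Theta(n^{4/7})$ if $d=1$, \ $\Theta(n^{1-1/(2d)})$ if $d\ge2$\\
coarse correlated & $\Theta(n)$ & $\Theta(n)$
\end{tabular}
\caption{The PoA of the expected maximum cost for cost functions of degree at most $d$.}\label{tab}
\end{table}

\paragraph{Correlated equilibria.}
These are our main results. To our knowledge, the best upper bound available before was $O(n)$, which follows from the bounds on the total cost. For affine games the best lower bound was $\Omega(\sqrt n)$.

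\begin{intheorem}
The PoA of correlated equilibria is $\Theta(n^{2d/(2d+1)})$. In particular, it is $\Theta(n^{2/3})$ for affine costs.
\end{intheorem}

\begin{intheorem}
In symmetric games, the PoA of correlated equilibria is $\Theta(n^{4/7})$ for affine costs and $\Theta(n^{1-1/(2d)})$ for every degree $d\ge2$.
\end{intheorem}

\paragraph{Nash and coarse correlated equilibria.}
The remaining entries have shorter proofs. They show that in symmetric games the four equilibrium notions have four different orders of inefficiency.

\begin{intheorem}
In general games, mixed Nash equilibria are no worse than pure ones, up to a constant factor. In symmetric games they are no worse than throwing balls into bins. Coarse correlated equilibria have PoA $\Theta(n)$ in both classes.
\end{intheorem}

\subsection{Related works}
The closest works are \cite{CK05a} and \cite{Bil14}. Besides the affine results above, \cite{CK05a} contains the pure lower bound $\Omega(n^{d/(d+1)})$ and the constant pure bound for symmetric polynomial games. Correlated equilibria were treated in \cite{CK05b} for the total cost. Bil\`o \cite{Bil14} proved that, for the maximum of the expected costs, pure and coarse correlated equilibria have the same worst-case PoA. His question about the expected maximum appears in a footnote to Section~2 of that paper.

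The expected maximum has been studied in detail for load balancing. On identical machines, mixed equilibria have PoA $\Theta(\log n/\log\log n)$ when there are $n$ machines \cite{KP99,CV07}. Blum, Hajiaghayi, Ligett and Roth \cite{BHLR08} showed that no-regret play can lose a factor $\Omega(\sqrt n)$; see also \cite{KPT09}. In their example, the advantage of usually being alone on a machine pays for rare pile-ups. Our lower bounds build on this idea. The ratio between the worst correlated equilibrium and the worst Nash equilibrium was studied in \cite{BEMR14}.

Linear programming duality was applied to the PoA by Nadav and Roughgarden \cite{NR10} and by Bil\`o \cite{Bil12}. As they do, we place the equilibrium constraints in the primal. We linearize the objective with one variable per outcome, as in the configuration programs of Thang \cite{Tha17}.

\subsection{Organization of Paper}
Section~\ref{sec:dual} sets up the model and the dual program. Section~\ref{sec:nash} treats Nash and coarse correlated equilibria. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds for correlated equilibria.

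\section{Dual Certificates for Congestion Games}\label{sec:dual}

\paragraph{Model.}
A congestion game has $n$ players and a finite set $E$ of resources. Player $i$ chooses a strategy $s_i$ from a nonempty family $\mathcal S_i\subseteq 2^E$. The game is \emph{symmetric} if all the families $\mathcal S_i$ are equal. In a profile $s$, the load $x_e=x_e(s)$ is the number of players using $e$, and player $i$ pays
\[
C_i(s)=\sum_{e\in s_i}\ell_e(x_e).
\]
Each $\ell_e$ is a polynomial of degree at most $d$ with nonnegative coefficients. We write
\[
M(s)=\max_i C_i(s),\qquad \tau(s)=\frac1n\sum_i C_i(s),\qquad \OPT=\min_s M(s),
\]
and we often omit the argument $s$.

A distribution $\sigma$ over profiles is a \emph{correlated equilibrium} if
\begin{equation}\label{eq:ce}
\E_{s\sim\sigma}\big[C_i(s)-C_i(r',s_{-i})\mid s_i=r\big]\le0
\end{equation}
for every player $i$, every strategy $r$ recommended to her with positive probability, and every $r'\in\mathcal S_i$. It is a \emph{coarse correlated equilibrium} if the same inequality holds without the conditioning. A \emph{mixed Nash equilibrium} is a correlated equilibrium that is a product distribution, and a \emph{pure} one is a point mass.

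The PoA is the supremum of $\E_\sigma[M]/\OPT$ over all equilibria $\sigma$ of the given kind, in all games of the given class with at most $n$ players and $\OPT>0$. All hidden constants depend only on $d$. The PoA is nondecreasing in $n$, so it suffices to prove lower bounds along a sequence of values of $n$ with bounded consecutive ratios.

\paragraph{Normalization.}
For the upper bounds we scale the costs so that $\OPT=1$. We also split each resource into monomials, so that $\ell_e(x)=a_ex^{k_e}$ with $a_e\ge0$ and $0\le k_e\le d$. Fix an optimal profile $s^*$ with loads $o_e$. For $e$ in $E^*=\{e:o_e\ge1\}$, put
\[
g_e=\ell_e(o_e),\qquad \mu_e=\frac{o_eg_e}{n},\qquad y_e=\frac{x_e}{o_e}.
\]
Since $\mu_ey_e^{k_e+1}=x_e\ell_e(x_e)/n$, we have
\begin{equation}\label{eq:basic}
\sum_{e\in s_i^*}g_e\le1,\qquad \sum_{e\in E^*}\mu_e\le1,\qquad \sum_{e\in E^*}\mu_ey_e^{k_e+1}\le\tau .
\end{equation}
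We use Jensen's inequality in the form $(\sum_j w_ju_j)^q\le\sum_j w_ju_j^q$, valid for $q\ge1$, $u_j\ge 0$ and nonnegative weights $w_j$ of sum at most $1$.

Let $\Delta_j(s)=\sum_{e\in s_j^*}\ell_e(x_e+1)$. This bounds the cost of any player who switches to $s_j^*$. In a game that is not symmetric, let $\pi_i$ be the point mass on $s_i^*$ and set $D_i=\Delta_i$. In a symmetric game, let $\pi_i$ be the law of $s_j^*$ for a uniformly random $j$, and set $D_i=D:=\frac1n\sum_j\Delta_j$. In both cases
\begin{equation}\label{eq:dev}
\sum_{r'}\pi_i(r')\,C_i(r',s_{-i})\le D_i(s).
\end{equation}

\paragraph{Formulation.}
The worst correlated equilibrium solves the following program, in which $z_s$ is the probability of the outcome $s$:
\begin{align*}
\max\ \sum_s M(s)z_s\quad\text{s.t.}\quad
&\sum_{s:\,s_i=r}z_s\big(C_i(s)-C_i(r',s_{-i})\big)\le0\qquad\forall i,r,r',\\
&\sum_sz_s=1,\qquad z\ge0.
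\end{align*}
Its dual is
\[
\min\ \theta\quad\text{s.t.}\quad
\theta+\sum_i\sum_{r'}\alpha_i(s_i,r')\big(C_i(s)-C_i(r',s_{-i})\big)\ge M(s)\quad\forall s,\qquad\alpha\ge0.
\]
We assemble dual solutions from pieces. For functions $G,H$ of the profile, write $G\preceq H$ if there are \emph{multipliers} $f_i:\mathcal S_i\to\mathbb R_{\ge0}$ such that
\[
G(s)\le H(s)+\sum_if_i(s_i)\big(C_i(s)-D_i(s)\big)\qquad\text{for every }s.
\]
This relation is implied by $G\le H$. It is transitive and is preserved by nonnegative linear combinations.

\begin{lemma}\label{lem:weak}
If $G\preceq H$, then $\E[G]\le\E[H]$ in every correlated equilibrium. If the multipliers are constant functions, this holds in every coarse correlated equilibrium. Moreover, a relation $M\preceq\theta$ gives a dual solution of value $\theta$.
\end{lemma}
\begin{proof}
Set $\alpha_i(r,r')=f_i(r)\pi_i(r')$. By \eqref{eq:dev},
\[
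f_i(s_i)(C_i-D_i)\le\sum_{r'}\alpha_i(s_i,r')\big(C_i(s)-C_i(r',s_{-i})\big).
\]
This proves the last claim. The right side has nonpositive expectation by \eqref{eq:ce}. When $f_i$ is constant, the unconditional form of \eqref{eq:ce} suffices.
\end{proof}

Throughout the paper, $p=(d+1)/d$. The next lemma contains the familiar constant bound on the total cost, together with a moment bound on deviations.

\begin{lemma}\label{lem:total}
Every profile satisfies $\sum_iD_i^p\le2^{d+1}n(1+\tau)$. Moreover, $\tau\preceq O(1)$ with constant multipliers. Consequently $\sum_iD_i^p\preceq O(n)$.
\end{lemma}
\begin{proof}
We have $\ell_e(x_e+1)\le g_e(1+y_e)^{k_e}$ and $k_ep\le k_e+1$. By Jensen's inequality,
\[
\Delta_i^p\le\sum_{e\in s_i^*}g_e(1+y_e)^{k_ep}\le2^{d+1}\sum_{e\in s_i^*}g_e\big(1+y_e^{k_e+1}\big).
\]
Summing over $i$ and using \eqref{eq:basic} gives $\sum_i\Delta_i^p\le2^{d+1}n(1+\tau)$. In a symmetric game, $nD^p\le\sum_i\Delta_i^p$. This proves the first claim.

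For $u\ge0$ and $\varepsilon>0$ we have $u\le\varepsilon u^p+\varepsilon^{-d}$. Taking $\varepsilon=2^{-d-2}$ gives $\frac1n\sum_iD_i\le\frac12(1+\tau)+\varepsilon^{-d}$. Hence
\[
\tau\le1+2\varepsilon^{-d}+\frac2n\sum_i(C_i-D_i).\qedhere
\]
\end{proof}

\section{Nash and Coarse Correlated Equilibria}\label{sec:nash}

\subsection{Coarse Correlated Equilibria}

\begin{theorem}\label{thm:cce}
The PoA of coarse correlated equilibria is $\Theta(n)$, both in general and in symmetric games.
\end{theorem}
\begin{proof}
Since $M\le n\tau$, the upper bound follows from Lemmas~\ref{lem:weak} and~\ref{lem:total}.

For the lower bound, let $n\ge2$. Take $n$ ordinary resources of cost $x$ and one slow resource of cost $(1+n/4)x$. Each player may choose any single resource, so $\OPT=1$. Match the players to the ordinary resources uniformly at random. Then move an independently and uniformly chosen player to the slow resource.

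Each player's expected cost is $1-1/n+(1+n/4)/n=5/4$. Always playing a fixed ordinary resource costs $1+(1-1/n)^2\ge5/4$ in expectation, and the slow resource costs at least $3/2$. So this is a coarse correlated equilibrium, and $M=1+n/4$ in every outcome.
\end{proof}

\subsection{Nash Equilibria}
Under independent play, a player's cost is unlikely to be far above its mean. Let $\varphi(m)=m/\ln(1+m)\ge1$. The first step of the following proof is a standard moment estimate; see \cite{Ahl22}.

\begin{lemma}\label{lem:moment}
In a mixed Nash equilibrium, $\E[C_i^q]^{1/q}\le\varphi(dq)^d\,\E[D_i]$ for every $i$ and $q\ge1$.
\end{lemma}
\begin{proof}
Let $X$ be $1$ plus a sum of independent Bernoulli variables, and let $\Lambda=\E X\ge1$. For $m\ge1$ and $t>0$,
\[
\E X^m\le(m/t)^m\exp(-m)\,\E\exp(tX)\le(m/t)^m\exp\big(\Lambda(\exp(t)-1)-m\big).
\]
Choose $t=\ln(1+m/\Lambda)$, which is at least $\ln(1+m)/\Lambda$ by concavity. This gives $\|X\|_m\le\varphi(m)\Lambda$. For each integer $0\le k\le d$ we obtain
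\[
\|X^k\|_q\le\|X\|_{dq}^k\le\varphi(dq)^d\Lambda^k\le\varphi(dq)^d\,\E X^k.
\]

Now condition on $s_i=r$. The load of each $e\in r$ has the form of $X$. By Minkowski's inequality, the conditional $q$-norm of $C_i$ is at most $\varphi(dq)^d\,\E[C_i\mid s_i=r]$. In a Nash equilibrium, $\E[C_i\mid s_i=r]=\E[C_i]\le\E[D_i]$ for every $r$ in the support. Averaging the $q$-th powers over $r$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:nash}
In general games, the PoA of pure and of mixed Nash equilibria is $\Theta(n^{d/(d+1)})$. In symmetric games, it is $\Theta(1)$ for pure equilibria and $\Theta((\log n/\log\log n)^d)$ for mixed ones.
\end{theorem}
\begin{proof}
\textbf{Upper bounds.} We use $\E[M]\le(\sum_i\E[C_i^q])^{1/q}$. With $q=p$, Lemmas~\ref{lem:weak}--\ref{lem:moment} give
\[
\E[M]\le\varphi(d+1)^d\Big(\sum_i\E[D_i^p]\Big)^{1/p}=O(n^{1/p}).
\]
In a symmetric game, $\E[D^p]=O(1)$, and so $\E[D]=O(1)$. A pure equilibrium has $M\le D$. For a mixed one, take $q=\max\{1,\ln n\}$ to obtain $\E[M]=O(\varphi(dq)^d)$.

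\medskip\noindent\textbf{Lower bounds.} Both examples follow known constructions \cite{CK05a,KP99}. For general games, take a set $P$ of $t^d$ resources of cost $(x/t)^d$. One player chooses between $P$ and a private resource of constant cost $t^d$. For each $e\in P$, there are $t$ further players, each of whom chooses between $\{e\}$ and a private resource of constant cost $1$. Then $n=t^{d+1}+1$ and $\OPT\le1$. The profile in which only the first player uses her private resource is a pure equilibrium with $M=t^d$.

For symmetric games, let each player choose one of $n$ resources of cost $x^d$. Uniform independent play is an equilibrium, and its expected maximum load is $\Theta(\log n/\log\log n)$ \cite{Gon81}. Since $\OPT=1$, Jensen's inequality gives the bound.
\end{proof}

\section{Upper Bounds for Correlated Equilibria}\label{sec:upper}

\subsection{General Games}
We first reduce the problem to a tail bound on the deviation costs. Write $u_+=\max\{u,0\}$.

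\begin{lemma}\label{lem:tail}
Let $\kappa>0$ depend only on $d$. Suppose that for every $B\ge8$,
\begin{equation}\label{eq:tail}
\sum_i(2D_i-B)_+\preceq O\big(nB^{-1/\kappa}\big).
\end{equation}
Then $M\preceq O\big(n^{1-1/(d+1+\kappa)}\big)$.
\end{lemma}
\begin{proof}
\textbf{Dual variables.} Let $B=8n^{\kappa/(d+1+\kappa)}$. For a strategy $r$, let $\beta(r)=\sum_{e\in r}a_e$ be its cost when no other player is present. Set $f_i(r)=2$ if $\beta(r)>B$, and $f_i(r)=0$ otherwise.

\medskip\noindent\textbf{Feasibility.} Suppose first that $\beta(s_i)\le B$. For $x\ge1$ and $k\le d$ we have $x^k\le x^{(k+1)d/(d+1)}$. H\"older's inequality therefore gives
\[
C_i\le\Big(\sum_{e\in s_i}a_e\Big)^{\frac1{d+1}}\Big(\sum_{e\in s_i}a_ex_e^{k_e+1}\Big)^{\frac d{d+1}}
\le B^{\frac1{d+1}}(n\tau)^{\frac d{d+1}}\le(Bn^d)^{\frac1{d+1}}(1+\tau).
\]
Suppose next that $\beta(s_i)>B$. Then $C_i>B$, and so
\[
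C_i=2(C_i-D_i)+(2D_i-C_i)\le2(C_i-D_i)+(2D_i-B)_+ .
\]
We bound $M$ by the maximum cost of the players of the first kind plus the sum of the costs of the players of the second kind. This gives
\[
M\preceq(Bn^d)^{\frac1{d+1}}(1+\tau)+\sum_i(2D_i-B)_+ .
\]

\noindent\textbf{Bounding the dual.} By Lemma~\ref{lem:total} and \eqref{eq:tail},
\[
M\preceq O\big((Bn^d)^{1/(d+1)}+nB^{-1/\kappa}\big).
\]
For our choice of $B$, both terms have order $n^{1-1/(d+1+\kappa)}$.
\end{proof}

Since $(u-B)_+\le u^{1+1/\kappa}B^{-1/\kappa}$ for $u\ge0$, condition \eqref{eq:tail} follows from the moment bound
\begin{equation}\label{eq:mom}
\sum_iD_i^{1+1/\kappa}\preceq O(n).
\end{equation}

\begin{theorem}\label{thm:general}
The PoA of correlated equilibria is $O(n^{2d/(2d+1)})$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:total} gives \eqref{eq:mom} with $\kappa=d$. Apply Lemmas~\ref{lem:tail} and~\ref{lem:weak}.
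\end{proof}

\subsection{Symmetric Games}
In a symmetric game, $D$ is large only if the optimal strategies are congested on average. The players who cause this congestion have incentive constraints of their own, which we now exploit.

Let $F=\{e\in E^*:k_e=d\}$. For a strategy $r$ and a profile $s$, define
\[
\gamma(r)=\sum_{e\in r\cap F}g_e,\qquad\Gamma(s)=\frac1n\sum_i\gamma(s_i)=\sum_{e\in F}\mu_ey_e .
\]
Recall that $\ell_e(x_e+1)\le g_e(1+y_e)^{k_e}$, so
\begin{equation}\label{eq:D}
D\le\sum_{e\in E^*}\mu_e(1+y_e)^{k_e}.
\end{equation}

\subsubsection{Affine Costs}

\begin{theorem}\label{thm:affine}
For $d=1$, the PoA of correlated equilibria in symmetric games is $O(n^{4/7})$.
\end{theorem}
\begin{proof}
We prove \eqref{eq:tail} with $\kappa=1/3$. This suffices because $1-1/(2+1/3)=4/7$.

\medskip\noindent\textbf{Dual variables.} Fix $B\ge8$ and let $\eta=B/8$. Set $f_i(r)=2/n$ if $\gamma(r)>\eta$, and $f_i(r)=0$ otherwise.

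\medskip\noindent\textbf{Feasibility.} Given a profile $s$, let $A=\{i:\gamma(s_i)>\eta\}$, and let $x_e^A$ be the number of players of $A$ using $e$. Put
\[
\Gamma_A=\frac1n\sum_{i\in A}\gamma(s_i)=\sum_{e\in F}\mu_e\frac{x_e^A}{o_e}.
\]
Then $|A|/n\le\Gamma_A/\eta$. By Jensen's inequality,
\[
\frac1n\sum_{i\in A}C_i\ge\frac1n\sum_{e\in F}a_e(x_e^A)^2=\sum_{e\in F}\mu_e\Big(\frac{x_e^A}{o_e}\Big)^2\ge\Gamma_A^2 .
\]
It follows that
\[
\frac2n\sum_{i\in A}(C_i-D)\ge2\Gamma_A^2-\frac{2\Gamma_AD}{\eta}\ge\Gamma_A^2-\frac{D^2}{\eta^2}.
\]
Thus $\Gamma_A^2\preceq D^2/\eta^2$. Lemma~\ref{lem:total}, with $p=2$, now gives $\Gamma_A^2\preceq O(B^{-2})$.

\medskip\noindent\textbf{Bounding the tail.} By \eqref{eq:D}, $D\le1+\Gamma\le1+\eta+\Gamma_A\le B/4+\Gamma_A$. Therefore
\[
(2D-B)_+\le(2\Gamma_A-B/2)_+\le\frac{2\Gamma_A^2}{B}\preceq O(B^{-3}).\qedhere
\]
\end{proof}

\subsubsection{Costs of Higher Degree}

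\begin{theorem}\label{thm:poly}
For $d\ge2$, the PoA of correlated equilibria in symmetric games is $O(n^{1-1/(2d)})$.
\end{theorem}
\begin{proof}
Let $\rho=d/(d-1)$. We prove that $D^\rho\preceq O(1)$, which is \eqref{eq:mom} with $\kappa=d-1$. Lemmas~\ref{lem:tail} and~\ref{lem:weak} then give the theorem.

\medskip\noindent\textbf{Dual variables.} Set $f_i(r)=\gamma(r)/n$, and let $W=\frac1n\sum_i\gamma(s_i)C_i$.

\medskip\noindent\textbf{Feasibility.} These multipliers show that $W\preceq\Gamma D$. By Jensen's inequality and \eqref{eq:basic}, $\Gamma\le\tau^{1/(d+1)}$. By Lemma~\ref{lem:total}, $D\le2^d(1+\tau)^{d/(d+1)}$. Hence
\begin{equation}\label{eq:W}
W\preceq2^d(1+\tau)\preceq O(1).
\end{equation}

\noindent\textbf{Bounding the moment.} By \eqref{eq:D}, $D\le2^d(1+Y+Y')$, where
\[
Y=\sum_{e\in F}\mu_ey_e^d,\qquad Y'=\sum_{e\in E^*\setminus F}\mu_ey_e^{k_e}.
\]
For $k\le d-1$ we have $k\rho\le k+1$. So Jensen's inequality and \eqref{eq:basic} give $(Y')^\rho\le1+\tau$.

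To bound $Y$, consider the pairs $(i,e)$ with $e\in s_i\cap F$ and $g_e>0$, and give each pair the weight $g_e/n$. Write $\langle\cdot\rangle$ for the weighted sum over these pairs. A resource $e\in F$ with $g_e>0$ occurs in $x_e$ pairs, and it costs $g_ey_e^d$ to each of its users. Therefore
\[
\langle y_e^{d-1}\rangle=Y,\qquad\langle\gamma(s_i)y_e^d\rangle\le W,\qquad\langle1/\gamma(s_i)\rangle\le1,\qquad\langle y_e^d\rangle\le\tau .
\]
Apply H\"older's inequality to the factorization
\[
y_e^{d-1}=\big(\gamma(s_i)y_e^d\big)^{1/d}\big(1/\gamma(s_i)\big)^{1/d}\big(y_e^d\big)^{(d-2)/d},
\]
in which the last factor is absent when $d=2$. We get $Y\le W^{1/d}\tau^{(d-2)/d}\le(W+\tau)^{1/\rho}$. Altogether, $D^\rho\le O(1+\tau+W)$. By \eqref{eq:W} and Lemma~\ref{lem:total}, $D^\rho\preceq O(1)$.
\end{proof}

\paragraph{Remark.} Suppose that a fixed game is played repeatedly and that every player has vanishing swap regret. Then every limit point of the empirical distribution of play is a correlated equilibrium \cite{HM00}. Theorems~\ref{thm:general}--\ref{thm:poly} therefore bound the long-run average of the largest cost paid in a round.

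\section{Lower Bounds for Correlated Equilibria}\label{sec:lower}

\subsection{From Approximate to Exact Equilibria}
Call $\sigma$ a \emph{$\delta$-equilibrium} if \eqref{eq:ce} holds with $\delta$ in place of $0$. Costs are nonnegative, so a recommendation satisfies this condition whenever its conditional expected cost is at most $\delta$. The next lemma thus lets us ignore the incentives of all players who expect to pay $O(1)$.

\begin{lemma}\label{lem:tickets}
Let $\sigma$ be a $\delta$-equilibrium, $\delta>0$, of a game with $n\ge3$ players and $|\bigcup_i\mathcal S_i|\le n^\nu$, where $\nu$ is a positive integer. There is an $n$-player game, whose additional resources have linear costs, with the following properties.
\begin{enumerate}
\item It is symmetric if the original game is.
\item Its optimum is positive and at most $\OPT+24\nu\delta$.
\item It has a correlated equilibrium with expected maximum cost at least $\E_\sigma[M]$.
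\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Construction.} Give each strategy $r$ a distinct code $c(r)\in\Z_n^\nu$. Add a resource $(j,a,u)$ of cost $2\delta x$, called a \emph{ticket}, for each $j\in[\nu]$, $a\in\{1,2,3\}$ and $u\in\Z_n$. The $n$ tickets with the same $(j,a)$ form a \emph{row}. A \emph{label} of $r$ consists of one ticket $(j,a,u_{j,a})$ from each row, subject to
\begin{equation}\label{eq:label}
u_{j,1}+u_{j,2}+u_{j,3}=c_j(r)\qquad\text{for all }j\in[\nu].
\end{equation}
A new strategy of player $i$ is the union of some $r\in\mathcal S_i$ with a label of $r$. This preserves symmetry.

\medskip\noindent\textbf{Optimum.} Take an optimal profile of the original game and label the players one at a time. For each $j$, a player has $n^2$ triples satisfying \eqref{eq:label}, and each ticket of these three rows lies in $n$ of them. In each row, fewer than $n/4$ tickets already have four or more users. So some triple avoids all such tickets. In the end every ticket has at most four users, and each player pays at most $3\nu\cdot4\cdot2\delta$ for tickets. The optimum is positive because every strategy contains tickets.

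\medskip\noindent\textbf{Equilibrium.} Draw $s\sim\sigma$. Independently for each $j$, choose $a_j\in\{1,2,3\}$ uniformly. In the two rows $(j,a)$ with $a\ne a_j$, assign the tickets to the players by independent uniform bijections. In row $(j,a_j)$, give each player the ticket required by \eqref{eq:label}. Tickets only increase costs, so the expected maximum cost is at least $\E_\sigma[M]$.

Fix a player $i$. Given $s$ and all the $a_j$, her label is uniform among the labels of $s_i$. Thus, given $s_i$, her label carries no information about $s_{-i}$ or the $a_j$. Condition on $s$ and on her label, and consider a row $(j,a)$.
\begin{itemize}
\item With probability $2/3$, $a\ne a_j$. Then nobody else holds her ticket, and every other ticket of the row is held by exactly one player.
\item With probability $1/3$, $a=a_j$. The tickets of any other player in the two remaining rows are independent, and each is uniform on a subset of $\Z_n$ of size $n-1$. Their sum takes any given value with probability $\frac{n-2}{(n-1)^2}$ or $\frac{n-1}{(n-1)^2}$. So the expected number of other players on any ticket of the row lies in $[1-\frac1{n-1},1]$.
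\end{itemize}
Changing her ticket in this row therefore raises her expected cost by at least
\[
2\delta\Big(\frac23-\frac1{3(n-1)}\Big)\ge\delta .
\]
A deviation that changes only the label is thus unprofitable. A deviation that replaces $s_i$ by $r'\ne s_i$ must change at least one ticket, because the codes differ. It saves at most $\delta$ in expectation on the original resources, so it is unprofitable too.
\end{proof}

\subsection{General Games}

\begin{theorem}\label{thm:lb-general}
The PoA of correlated equilibria is $\Omega(n^{2d/(2d+1)})$.
\end{theorem}
\begin{proof}
\textbf{Construction.} Let $t\ge2$ be an integer. There are $t^d$ \emph{heavy} players and $2t^{2d+1}$ \emph{light} players. Heavy player $h$ has two strategies: a set $P_h$ of $t^d$ resources and a set $Q_h$ of $t^{2d}$ resources. All these sets are disjoint, and all their resources cost $(x/t)^d$. There is also one resource of cost zero. A light player may choose any single resource.

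If each heavy player uses $P_h$ and the light players use the free resource, then $M=1$. So $\OPT\le1$. The number of distinct strategies is at most $5t^{3d}\le n^2$.

\medskip\noindent\textbf{Equilibrium.} Let $\xi=1/(1+3^d)$.
\begin{itemize}
\item With probability $1-\xi$, every heavy player $h$ uses $Q_h$. The light players occupy $\bigcup_hP_h$, with $2t$ of them on each resource.
\item With probability $\xi$, a uniformly random heavy player $h$ uses $Q_h$, and every other heavy player $h'$ uses $P_{h'}$. The light players occupy $Q_h$, with $2t$ of them on each resource.
\end{itemize}
A light player always pays at most $3^d$. A heavy player who is recommended $P_h$ pays $1$.

Consider the recommendation $Q_h$. In the first case, player $h$ pays $t^d$, whereas $P_h$ would cost her $(2t+1)^d\ge2t^d$. She is the chosen player of the second case with probability $\xi/t^d$, and she then pays $t^d(2t+1)^d$, which lies in $[t^{2d},3^dt^{2d}]$. Her expected gain from replacing $Q_h$ by $P_h$ is therefore at most
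\[
-(1-\xi)t^d+\xi\,3^dt^d=0 .
\]
So this distribution is a $3^d$-equilibrium, and $\E[M]\ge\xi t^{2d}$. Since $n=\Theta(t^{2d+1})$, Lemma~\ref{lem:tickets} completes the proof.
\end{proof}

\subsection{Symmetric Games}
In a symmetric game, a player accepts an expensive strategy only if all the alternatives are sometimes expensive at once. We first build such events. They must be rare enough that the players who cause them still expect to pay $O(1)$.

Let $t\ge2$ be even, let $K=2\cdot4^d$, and put
\[
(b,\lambda)=\begin{cases}(t,\,t^3)&\text{if }d=1,\\(t^{d-1},\,t)&\text{if }d\ge2,\end{cases}
\qquad m=b\lambda^d,\qquad N=m\lambda .
\]
Thus $(m,N)=(t^4,t^7)$ if $d=1$, and $(m,N)=(t^{2d-1},t^{2d})$ if $d\ge2$. Below, a list of strategies is read as a profile with one player per entry.

\begin{lemma}\label{lem:storm}
There are resources with costs of degree $d$, a family $\mathcal B$ of at most $N$ nonempty strategies, a random \emph{calm} list of $2N$ members of $\mathcal B$, and a random \emph{storm} list of $N$ members of $\mathcal B$, with the following properties.
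\begin{enumerate}
\item[(a)] In a calm list, every player pays at most $K$.
\item[(b)] Under the loads of a storm list, $\sum_{e\in r}\ell_e(x_e)\ge b/2$ for every $r\in\mathcal B$.
\item[(c)] For every $r\in\mathcal B$,
\[
\frac1{b\lambda}\,\E_{\mathrm{storm}}[\text{total cost of the players using }r]\le\E_{\mathrm{calm}}[\text{number of players using }r].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Case $d=1$.} Take two disjoint pools of $t$ resources, each resource of cost $tx/N$. The family $\mathcal B$ consists of the $2t$ singletons and the two pools.

For the calm list, choose a pool uniformly at random. Let $N/t^2$ players use this whole pool, and spread the others evenly over the singletons of the other pool. The former pay $1$ and the latter at most $2$, which proves (a).

In the storm list, $N/2$ players use each pool. Every resource costs $t/2$, which proves (b), and every player pays $t^2/2$. For a pool, the left side of (c) is $t^{-4}\cdot\frac N2\cdot\frac{t^2}2=N/(4t^2)$ and the right side is $N/(2t^2)$. For a singleton, the left side is zero.

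\medskip\noindent\textbf{Case $d\ge2$.} Arrange $t^2$ resources in a $t\times t$ grid, each of cost $\frac1t(tx/N)^d$. The family $\mathcal B$ consists of the $t^2$ \emph{crosses}, each being the union of one row and one column.

In the calm list, each cross is used by $2N/t^2$ players. A resource lies in $2t-1$ crosses, so its load is at most $4N/t$ and its cost is at most $4^d/t$. This proves (a).

For the storm list, choose a row uniformly at random, and put $N/t$ players on each of the $t$ crosses formed with that row. Each resource of the row has load $N$ and cost $t^{d-1}=b$. Every cross meets the row, which proves (b). All other resources cost $1/t$, so each player pays at most $t^d+1\le2b\lambda$. A given cross is used by $N/t^2$ players in expectation. The left side of (c) is thus at most $2N/t^2$, which equals the right side.
\end{proof}

\begin{theorem}\label{thm:lb-sym}
In symmetric games, the PoA of correlated equilibria is $\Omega(n^{4/7})$ for $d=1$ and $\Omega(n^{1-1/(2d)})$ for $d\ge2$.
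\end{theorem}
\begin{proof}
\textbf{Construction.} Take $n=2N$ players and the resources of Lemma~\ref{lem:storm}. Add disjoint sets $Q_1,\dots,Q_N$ of $m$ new resources each, all of cost $\frac14(x/\lambda)^d$. The common strategy set consists of
\begin{itemize}
\item the \emph{basic} strategies $r\in\mathcal B$;
\item the \emph{heavy} strategies $Q_1,\dots,Q_N$;
\item the \emph{enlarged} strategies $r\cup\{e\}$, where $r\in\mathcal B$ and $e\in\bigcup_hQ_h$.
\end{itemize}
There are at most $2N+N^2m\le n^3$ strategies. By (a), $\OPT\le K$.

\medskip\noindent\textbf{Equilibrium.} Draw a list of $2N$ strategies as follows, and assign it to the players in uniformly random order.
\begin{itemize}
\item \emph{Storm}, with probability $1/(b\lambda)\le1/4$: draw a storm list and append $Q_1,\dots,Q_N$.
\item \emph{Attack}, with probability $2^{-d-2}$: draw a calm list and a uniform $h\in[N]$. Replace the first entry by $Q_h$. Enlarge each of the next $N=m\lambda$ entries by one resource of $Q_h$, adding each resource exactly $\lambda$ times.
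\item \emph{Calm}, with the remaining probability, which is at least $1/2$: draw a calm list.
\end{itemize}
Since the order is uniform, a player's expected cost given the recommendation $r$ equals the expected total cost of the entries equal to $r$, divided by the expected number of such entries. The same holds for the gain from any fixed deviation. We examine the three kinds of recommendation.

An enlarged strategy occurs only in an attack. It then costs at most $K+\frac14(1+1/\lambda)^d\le K+2^d$.

A basic strategy $r$ costs at most $K$ outside storms. By (c), storms contribute at most $\E_{\mathrm{calm}}[\text{number of players using }r]$ to the expected total cost of the entries equal to $r$. The expected number of these entries is at least half of this quantity. So the conditional expected cost of $r$ is at most $K+2$.

The heavy strategy $Q_h$ occurs once in each storm and once in an attack on $h$. In a storm it costs $m/(4\lambda^d)=b/4$, and every other strategy would cost at least $b/2$. For basic and enlarged strategies this follows from (b). Any other heavy strategy is occupied, so it would cost $2^db/4$. In an attack on $h$, the strategy $Q_h$ costs $\frac m4(1+1/\lambda)^d$, which lies in $[m/4,\,2^dm/4]$. The expected total gain from replacing $Q_h$ by any other strategy is therefore at most
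\[
-\frac1{b\lambda}\cdot\frac b4+\frac{2^{-d-2}}N\cdot\frac{2^dm}4=-\frac1{4\lambda}+\frac1{16\lambda}<0 .
\]

\noindent\textbf{Price of anarchy.} The distribution is a $(K+2^d)$-equilibrium, and the attacks give $\E[M]\ge2^{-d-4}m$. By Lemma~\ref{lem:tickets} with $\nu=3$, there is a symmetric game with optimum $O(1)$ and a correlated equilibrium of expected maximum cost $\Omega(m)$. Finally, $m=N^{4/7}$ for $d=1$, and $m=N^{1-1/(2d)}$ for $d\ge2$.
\end{proof}

\paragraph{Remark.} By Theorem~\ref{thm:nash}, every Nash equilibrium of these symmetric games is within a polylogarithmic factor of the optimum. The gap between Nash and correlated equilibria therefore occurs within a single game.

\section{Conclusion}
We have determined the order of the PoA of the expected maximum cost in polynomial congestion games, for the four standard equilibrium notions. The primal-dual method does handle this objective once the dual variables may depend on the recommended strategy. Our bounds are tight in $n$ for each fixed degree, and we have not optimized their dependence on the degree. It remains open whether the same exponents hold when the strategies are paths in a network, and what happens when the players have weights.

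\end{document}
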